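# Elastic Reflection and Critical Velocities of Kink–Antikink Pairs in a $\phi^4$ Model with Quadratic and Quartic Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study slow, symmetric kink–antikink encounters in $u_{tt}=\alpha u_{xx}-\beta u_{xxxx}+2u-2u^3$. The force laws of this model have so far been derived formally and tested numerically. We prove that they govern the field equation in the oscillatory, critical and exponential regimes, and we correct them to arbitrary order. For $\alpha<4\sqrt\beta$ we obtain an infinite, asymptotically geometric sequence of critical velocities. Between them, a pair with speed $v$ is reflected elastically up to errors smaller than any power of $v$. For $\beta=1$ and $\alpha\uparrow4$, we show that the velocity separating reflection from collision vanishes as $C_*\exp(-\pi\sqrt{2/(4-\alpha)})$, with $C_*>0$ given by integrals of the kink.

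## I. Introduction

Collective coordinates have been a basic tool in the study of $\phi^4$ kinks since the 1970s. Manton's method [1] extracts the force between distant kinks from their tails, and so replaces a partial differential equation (PDE) by an ordinary one (ODE).

Quartic dispersion makes this reduction richer. In the biharmonic $\phi^4$ model the tails oscillate, and simulations show slow pairs rebounding without contact [2]. Decker, Demirkaya, Manton and Kevrekidis [3] derived the corresponding oscillatory force. From it they predicted jumps in the distance of closest approach as the speed varies. Tsolias, Decker, Demirkaya, Alexander and Kevrekidis [4] treated mixed dispersion. They found three force laws, with amplitudes obtained by curve fitting, and compared the resulting ODE with simulations. They also measured the velocity $v_{1,crit}$ below which there is no collision, and saw it disappear at $\alpha=4\sqrt\beta$. We know of no proof of these dynamical statements and no earlier law for that disappearance.

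The closest rigorous work concerns second-order models. Jendrej, Kowalczyk and Lawrie [5] and Jendrej and Lawrie [6] justified Newton's law for kinks whose speeds tend to zero. Moutinho [7] proved that slow kink–kink collisions in the $\phi^6$ model are elastic to all orders. We borrow the localized momentum of [5,6] and the idea of high-order approximate solutions from [7]. Those models are Lorentz invariant, and the force between neighbors has one sign. Here Lorentz invariance is lost, there are infinitely many barriers, and their spacing diverges at the critical dispersion.

Our goal is a reduction that remains valid uniformly through this critical point. We first express the tail amplitudes as integrals and show that they do not vanish. We then construct the force law to all orders (Theorem 1) and prove that solutions of the PDE follow it from arbitrarily large separations (Theorem 2). Finally, we determine the critical velocities (Theorems 3 and 4). No numerical input enters the proofs.

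## II. Model Setup & the Tail of a Single Kink

We scale to $\beta=1$. To restore $\beta>0$, replace $\alpha$ by $\alpha/\sqrt\beta$ and multiply lengths and speeds by $\beta^{1/4}$. With $\alpha\ge0$, $A=\partial_x^4-\alpha\partial_x^2$ and $V(u)=\frac12(u^2-1)^2$, the model is

$$u_{tt}+\nabla E(u)=0,\qquad \nabla E(u)=Au+V'(u),\qquad E(u)=\int\Big(\tfrac12u_{xx}^2+\tfrac\alpha2u_x^2+V(u)\Big)dx. \tag{1}$$

The nonlinearity is locally Lipschitz from $H^2$ to $L^2$, and $\mathcal E=\frac12\|u_t\|^2+E(u)$ is conserved. Hence (1) is globally well posed for $(u+1,u_t)\in H^2\times L^2$. Unmarked norms and inner products are those of $L^2$.

Let $\lambda_1,\lambda_2$ be the roots of $\lambda^4-\alpha\lambda^2+4=0$ with positive real part. For $|\alpha|<4$, and in the limit $\alpha=4$,

$$\lambda_{1,2}=a\mp ic=\sqrt2\,e^{\mp i\omega},\qquad a=\tfrac12\sqrt{4+\alpha},\qquad c=\tfrac12\sqrt{4-\alpha}.$$

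For $\alpha>4$ the roots are real, and we put $a=\lambda_1<\lambda_2$. The Green function $G$ of $A+4$ is the convolution of the two functions $e^{-\lambda_j|x|}/(2\lambda_j)$.

We use one published fact about kinks: for every $\alpha\ge0$, the energy $E$ attains its minimum on $\tanh x+H^2$ [8,9]. Let $\phi$ be a minimizer with $\phi(0)=0$. As is well known, $\phi$ is odd. Indeed, the odd extensions of its two halves have average energy $E(\phi)$, so both are minimizers, and ODE uniqueness makes them equal to $\phi$. Since the equilibria $\pm1$ are hyperbolic, $\phi$ approaches them, with all derivatives, at every exponential rate below $a$.

We need the following auxiliary nondegeneracy property. For $\alpha\ge4$ it also follows from van den Berg's transversality theorem [10].

**Lemma 1.** *There is $\kappa>0$ such that $L=A+V''(\phi)$ satisfies $\langle L\psi,\psi\rangle\ge\kappa\|\psi\|_{H^2}^2-\kappa^{-1}\langle\psi,\phi'\rangle^2$.*

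*Proof.* We have $L\ge0$ and $L\phi'=0$, and the essential spectrum is $[4,\infty)$. It suffices to exclude a second zero mode, which we do by a Birman–Schwinger estimate.

Put $W=(1-\phi^2)_+$, so that $L\ge A+4-6W$. A second zero mode would give $6(A+4)^{-1/2}W(A+4)^{-1/2}$ two eigenvalues $\ge1$. The squared Hilbert–Schmidt norm of this operator is $36\langle W,G^2*W\rangle\le36\|G\|^2\|W\|^2$. Differentiating

$$\frac1{2\pi}\int\frac{d\xi}{\xi^4+\alpha\xi^2+y^2}=\frac1{2y\sqrt{\alpha+2y}}$$

at $y=2$ gives $\|G\|^2=(\alpha+6)/(32(\alpha+4)^{3/2})$. So it is enough to prove

$$\|W\|^2<T(\alpha):=\frac{16(\alpha+4)^{3/2}}{9(\alpha+6)}.$$

Stationarity under dilations gives $E(\phi)=2\|\phi''\|^2+\alpha\|\phi'\|^2$ and

$$\|W\|^2\le2\int V(\phi)=E(\phi)+\|\phi''\|^2\le\tfrac32E(\phi).$$

Minimality gives $E(\phi)\le E(\tanh bx)=\frac8{15}b^3+\frac23\alpha b+\frac2{3b}$ for every $b>0$.

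For $\alpha\le2$, take $b=\frac23$ to get $\|W\|^2<\frac74+\frac23\alpha$. This is below $T$ at $\alpha=2$, where $T=\frac43\sqrt6$. It is then below $T$ on all of $[0,2]$, because there $T'=8\sqrt{\alpha+4}\,(\alpha+10)/(9(\alpha+6)^2)<\frac23$.

For $\alpha\ge2$, take $b=\alpha^{-1/2}$ to get

$$\tfrac12\|\phi''\|^2+\sqrt\alpha\int|\phi'|\,|1-\phi^2|\le E(\phi)\le\tfrac43\sqrt\alpha+\tfrac8{15}\alpha^{-3/2}. \tag{2}$$

The integral is at least $\frac43$. Hence $\|W\|^2\le\frac43\sqrt\alpha+\frac85\alpha^{-3/2}<\frac{16}9\sqrt\alpha<T$, where the last step uses $(\alpha+4)^3>\alpha(\alpha+6)^2$. ∎

From now on, fix any $\alpha_0\ge0$ and a minimizer at $\alpha_0$, and put $\nu=0.99\,a(\alpha_0)$. On odd functions with weight $\cosh\nu x$, the operator $L$ is an injective, relatively compact perturbation of the isomorphism $A+4$. The implicit function theorem therefore continues the minimizer to a smooth family of odd solutions of

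$$\phi_s''''-s\phi_s''+V'(\phi_s)=0,\qquad s\text{ near }\alpha_0.$$

With $\eta_s=1-\phi_s$, each $e^{\nu x}\partial_s^l\eta_s$ is bounded in every $H^j$. The kink of (1) with velocity $v$ is $\phi_{\alpha-v^2}(x-vt)$, and its mass at rest is $M=\|\phi_\alpha'\|^2$.

All statements below hold uniformly for $\alpha\ge0$ in a small neighborhood of $\alpha_0$, on which $1.005\nu\le a\le1.02\nu$. In particular, the choice $\alpha_0=4$ covers both sides of the critical point.

We now turn to the tails. The profile equation at $s=\alpha$ reads

$$\eta=G*f,\qquad f=6\eta^2-2\eta^3 .$$

The transform $\hat f(\lambda)=\int e^{\lambda x}f\,dx$ is analytic for $0<\operatorname{Re}\lambda<2\nu$. Define the interaction potential by

$$U(X)=-\tfrac12(G*f*f)(2X). \tag{3}$$

In the **complex case** $\alpha<4$, we have $G(x)=\operatorname{Im}(e^{-\lambda_1x}/\lambda_1)/(4ac)$ for $x>0$. This expression is $O((1+|x|)e^{-ax})$ on the whole line, uniformly as $c\to0$. Both $f$ and $f*f$ are $O(e^{-2\nu x})$, as are their derivatives. Using this expression for $G$ on the whole line therefore changes $G*f$ and $G*f*f$ by $O(e^{-2\nu x})$. Writing $\hat f(\lambda_1)/\lambda_1=4aBe^{-icd}$ with $B\ge0$, we obtain

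$$\eta(x)=Be^{-ax}\,\frac{\sin c(x-d)}{c}+O(e^{-2\nu x}), \tag{4}$$

$$U(X)=-2\sqrt2\,aB^2e^{-2aX}\,\frac{\sin\big(2c(X-d)-\omega\big)}c+O(e^{-4\nu X}). \tag{5}$$

Both formulas may be differentiated. Moreover $B>0$. Otherwise a nonconstant orbit would approach the equilibrium at rate $2\nu>a$, although every eigenvalue there has real part at least $-a$.

For $\alpha_0\ge4$, inequality (2) forces $|\phi|<2$, since otherwise its integral would be at least 4. Thus $f\ge0$, and this persists for nearby $\alpha$.

In the **critical case**, it follows that $\hat f(\sqrt2)>0$. We choose the branch of $d$ that stays bounded as $\alpha\uparrow4$. Then

$$B\to B_*=\frac{\hat f(\sqrt2)}8>0,\qquad d\to d_*=\frac{\hat f'(\sqrt2)}{\hat f(\sqrt2)}-\frac1{\sqrt2}, \tag{6}$$

with $f$ taken at $\alpha=4$. Formulas (4) and (5) hold in the limit. The leading term of $U$ becomes $-8B_*^2e^{-2\sqrt2X}(X-d_*-2^{-3/2})$.

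In the **real case** $\alpha>4$, dominated convergence gives

$$\eta\sim be^{-ax},\qquad U\sim-ab^2\sqrt{\alpha^2-16}\,e^{-2aX},\qquad b=\frac{\hat f(a)}{2a\sqrt{\alpha^2-16}}>0.$$

Since $G\gtrsim e^{-a|x|}$ and $f\ge0$, we also have the uniform bound

$$-U(X)\gtrsim e^{-2aX}\qquad(\alpha\ge4,\ X\ge0). \tag{7}$$

The leading terms of these three potentials are those of [4], with the fitted constants now identified.

## III. The Force Law to All Orders

A pair of traveling kinks at half-separation $X$ is described by

$$\Phi(X)(x)=\phi_s(X+x)+\phi_s(X-x)-1,\qquad s=\alpha-v^2.$$

Primes on $\Phi$, and on the other families indexed by $X$, denote $\partial_X$. Put

$$\delta=e^{-2\nu X},\qquad\Lambda=v^2+\delta .$$

We work in the range $X\ge R$, $0\le v\le v_*$, with $R$ large and $v_*$ small.

A smooth family of scalars or even functions belongs to $\mathcal O_k$ if, in every $H^j$,

- it and all its $X$-derivatives are $O(\delta\Lambda^k)$, and
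- all its derivatives in $(X,v^2)$ are $O(\delta)$.

These classes are preserved by $\partial_X$ and by $\int_X^\infty$. Multiplication by $v^2$, or by an element of $\mathcal O_0$, maps $\mathcal O_k$ into $\mathcal O_{k+1}$.

We seek a solution $\Psi(X(t))$ with $\dot X^2=q(X)$ and $\ddot X=q'/2$. Its residual in (1) is

$$r=q\Psi''+\tfrac12q'\Psi'+\nabla E(\Psi). \tag{8}$$

Time does not appear in (8), so the construction is unaffected by the signs of $q$ and $q'$.

**Theorem 1.** *For every $k\ge1$ there are $\Psi\in\Phi+\mathcal O_0$ and $q\in v^2+\mathcal O_0$ such that $r\in\mathcal O_k$ and $\|\Psi'\|^2=m:=2\|\phi_s'\|^2$. Moreover, with all $X$-derivatives,*

$$q=v^2-\frac2MU(X)+O(\delta\Lambda). \tag{9}$$

*Proof.* Let $L_\Phi=A+V''(\Phi)$. If $g$ is even and orthogonal to $\Phi'$, then it is orthogonal to each $\phi_s'(X\pm x)$. Take cutoffs with $\theta_+^2+\theta_-^2=1$ that vary on the scale $X$ within $|x|\le X/2$, and apply Lemma 1 to $\theta_\pm g$. The localization errors are $O(X^{-1})\|g\|_{H^2}^2$, and Lemma 1 is stable under small changes of $\alpha$ and $s$. Hence

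$$\langle L_\Phi g,g\rangle\gtrsim\|g\|_{H^2}^2. \tag{10}$$

Let $\Pi$ be the orthogonal projection onto the even functions orthogonal to $\Phi'$. By (10) and elliptic regularity, $\Pi L_\Phi\Pi$ has a uniformly bounded inverse $H^j\to H^{j+4}$ on this subspace. Its parameter derivatives are bounded as well, so the inverse preserves every $\mathcal O_k$.

Start from $\Psi=\Phi$ and $q=v^2$. With $\eta_\pm=\eta_s(X\pm x)$, the residual is

$$r_0=6\eta_+\eta_-(2-\eta_+-\eta_-)\in\mathcal O_0.$$

Likewise $\|\Phi'\|^2-m$ and $\langle\Phi',\Phi''\rangle$ lie in $\mathcal O_0$. Differentiating (8) gives $L_\Phi\Phi'=r_0'-v^2\Phi'''$.

Suppose that $r\in\mathcal O_j$ has been achieved. Define $\ell,h\in\mathcal O_j$ by

$$\ell'=-\frac{2\langle r,\Phi'\rangle}{\|\Phi'\|^2},\quad\ell(\infty)=0,\qquad h=\Pi h,\quad\Pi L_\Phi h=-\Pi(r+\ell\Phi'').$$

Modulo $\mathcal O_{j+1}$, the residual of $(\Psi+h,q+\ell)$ is $r+L_\Phi h+\ell\Phi''+\frac12\ell'\Phi'$. Its projection by $\Pi$ vanishes. Its inner product with $\Phi'$ is $\langle h,L_\Phi\Phi'\rangle+\ell\langle\Phi'',\Phi'\rangle\in\mathcal O_{j+1}$. After $k$ steps we have $r\in\mathcal O_k$.

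All corrections to $q$ after the first lie in $\mathcal O_1$. For the first, symmetry gives

$$\langle r_0,\Phi'\rangle=-2\int r_0\,\eta_s'(X+x)\,dx=-2(f_s'*\eta_s)(2X)+6\big((\eta_s^2)'*\eta_s^2\big)(2X).$$

The last term is $O(\delta^2)$. The other term is $2U'(X)$ evaluated at parameter $s$, and replacing $s$ by $\alpha$ costs $O(v^2\delta)$. This proves (9).

Finally, reparametrize by $\tilde X=X-\int_X^\infty(\|\Psi'\|/\sqrt m-1)$, with $\tilde q=q\|\Psi'\|^2/m$. This makes $\|\Psi'\|^2=m$ and leaves the expression (8) invariant. Since $\tilde X-X\in\mathcal O_0$, it preserves the classes and changes $q$ only by an element of $\mathcal O_1$. ∎

## IV. From the ODE to the PDE

Fix an integer $N\ge6$ and take $k=10N$ in Theorem 1. We then choose $R$ large, $K\ge2k$ large and $v_*$ small, in that order. All constants are independent of $v$ and of the initial separation.

Even initial data form an *incoming pair with speed* $v\in(0,v_*]$ if, for some $X_{in}\ge R$,

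$$\delta(X_{in})+\|u(0)-\Phi(X_{in})\|_{H^2}+\|u_t(0)+v\Phi'(X_{in})\|\le\zeta:=(v/X_{in})^K. \tag{11}$$

This includes the plain superposition of two traveling waves at every sufficiently large separation.

Put $Z=\Psi'$ and decompose the solution as

$$u=\Psi(X(t))+g,\qquad\langle g,Z\rangle=0,\qquad\mathcal N^2=\|g\|_{H^2}^2+\|g_t\|^2 .$$

By the implicit function theorem, this decomposition continues as long as $X\ge R$ and $g$ is small. We distinguish two situations for the ODE.

- **Passage:** $q\ge\Lambda^N$ on $[R,\infty)$.
- **Turning:** $q$ has a largest zero $X_*$, with $\delta(X_*)\le v^{5/4}$, and $q+|q'|\ge v^N$ on $[X_*,\infty)$.

Section V determines when each occurs.

**Theorem 2.** *Consider an incoming pair and the estimate*

$$\mathcal N+|\dot X^2-q(X)|+|\ddot X-\tfrac12q'(X)|\le\Lambda^N. \tag{12}$$

*(a) In the passage case, $X$ decreases to $R$ in finite time, and (12) holds until then.*

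*(b) In the turning case, $X$ decreases until a time $t_*$ with $|X(t_*)-X_*|\le v^N$. It then increases at least until $t_*+e^{1/v}$, and (12) holds throughout. For $v^{-N-2}\le t-t_*\le e^{1/v}$,*

$$|\dot X-v|+\|u-\Phi(X)\|_{H^2}+\|u_t-v\Phi'(X)\|\le v^N. \tag{13}$$

By (9), estimate (12) contains the force law $M\ddot X=-U'(X)+O(\delta\Lambda+\Lambda^N)$. The proof of Theorem 2 takes the rest of this section.

**Energy.** Put $\rho=\delta\Lambda^k$, $\gamma=\langle g,Z'\rangle/m$ and $w=\dot X^2-q$. Since $\|Z\|$ is constant and $g\perp Z$,

$$\langle Z,Z'\rangle=0,\qquad\langle g_t,Z\rangle=-m\gamma\dot X,\qquad\langle u_t,Z\rangle=m(1-\gamma)\dot X. \tag{14}$$

Initially, $\mathcal N+|X-X_{in}|+|\dot X+v|\lesssim\zeta$. By (8), the $X$-derivative of $\frac m2q+E(\Psi)$ is $\langle r,Z\rangle=O(\rho)$. Therefore $\mathcal E=\frac m2q+E(\Psi)+O(\zeta+\rho)$ at every $X$.

Let $\mathcal V=V(\Psi+g)-V(\Psi)-V'(\Psi)g$. Expanding $\mathcal E$ with (8) and (14) gives

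$$\tfrac m2(1-2\gamma)\dot X^2-\tfrac m2(1+2\gamma)q+Q=O(\zeta+\rho), \tag{15}$$

where $Q=\frac12\|g_t\|^2+\frac12\langle Ag,g\rangle+\int\mathcal V$. By (10), $Q\asymp\mathcal N^2$. It follows that

$$\dot X^2+\mathcal N^2\lesssim\Lambda,\qquad|w|\lesssim\Lambda\mathcal N+\mathcal N^2+\zeta+\rho. \tag{16}$$

In particular, the decomposition can end only when $X$ reaches $R$. Differentiating the last identity in (14), and using (1) and (8), we also get

$$|\ddot X-\tfrac12q'|\lesssim\mathcal N+\rho. \tag{17}$$

**Momentum.** Let $\chi=\chi_0(x/X)$, where $\chi_0$ is smooth, odd, nondecreasing and equal to 1 on $[\frac12,\infty)$. The operator $D_0=-\chi\partial_x-\frac12\chi_x$ is skew-symmetric and translates the two kinks apart. By the decay of $\phi_s'$, the functions $Z+\chi\Psi_x$ and $z=Z'-D_0Z$ are $O(\delta^{1/4})$ in every $H^j$, as are their $X$-derivatives. Also $z\perp Z$.

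The error $z$ is too large for our purposes, so we remove it with a rank-two correction:

$$D\psi=D_0\psi+\frac{\langle\psi,Z\rangle z-\langle\psi,z\rangle Z}{m}.$$

This operator is skew-symmetric and satisfies $DZ=Z'$ exactly. Define

$$P=\langle u_t,Z+Dg\rangle=m(1-2\gamma)\dot X+O(\mathcal N^2). \tag{18}$$

The next computation is made for smooth solutions. Its time-integrated form extends to the energy space by density. Since $\dot XZ'+Dg_t=Du_t$ is orthogonal to $u_t$,

$$\dot P=-\langle\nabla E(u),Z+Dg\rangle+\dot X\langle u_t,D'g\rangle .$$

Write $\nabla E(u)=\nabla E(\Psi)+L_\Psi g+\Gamma$, where $L_\Psi=A+V''(\Psi)$ and $\Gamma=O(g^2)$. From (8),

$$\nabla E(\Psi)=r-qZ'-\tfrac12q'Z,\qquad L_\Psi Z=r'-qZ''-\tfrac32q'Z'-\tfrac12q''Z.$$

Inserting these and $Z''=D'Z+DZ'$, we find

$$\dot P=\tfrac m2(1+2\gamma)q'-w\langle D'Z,g\rangle-\langle\Gamma,Z\rangle-\langle L_\Psi g+\Gamma,Dg\rangle+\dot X\langle g_t,D'g\rangle+O(\rho).$$

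Here $\|D'Z\|\lesssim\delta^{1/4}$ and $\|D'g\|\lesssim\mathcal N/X$. Replacing $Dg$ by $D_0g$ costs $O(\delta^{1/4}\mathcal N^2)$.

Now $L_\Psi g+\Gamma=Ag+\partial_g\mathcal V$ and $\Gamma=\partial_\Psi\mathcal V$. Integration by parts gives

$$-\langle Ag,D_0g\rangle=p+O(X^{-2}\mathcal N^2),\qquad p:=\int\chi_x(2g_{xx}^2+\alpha g_x^2),$$

$$-\langle\Gamma,Z\rangle-\langle\partial_g\mathcal V,D_0g\rangle=-\langle\Gamma,Z+\chi\Psi_x\rangle+\int\chi_x\big(\tfrac12g\,\partial_g\mathcal V-\mathcal V\big).$$

The last bracket is $O(|g|^3)$. Altogether, using (16) and $\delta^{1/4}\lesssim X^{-2}$,

$$\dot P=\tfrac m2(1+2\gamma)q'+p+O\Big(\Big(\frac{\sqrt\Lambda}X+\frac1{X^2}\Big)(\mathcal N^2+\zeta)+\rho\Big),\qquad0\le p\lesssim\frac{\mathcal N^2}X. \tag{19}$$

**Radiation.** By (15) and (18),

$$\frac m2q-\frac{P^2}{2m}=Q+m\gamma w+O\big(|\dot X|\mathcal N^2+\mathcal N^4+\zeta+\rho\big).$$

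In view of (16), for a large constant $C_1$,

$$\mathcal W:=\frac m2q-\frac{P^2}{2m}+C_1(\zeta+\rho)\asymp\mathcal N^2+\zeta+\rho .$$

When we differentiate $\mathcal W$, the factors $1-2\gamma$ in (18) and $1+2\gamma$ in (19) cancel to first order. Thus

$$\dot{\mathcal W}=-\frac Pm\,p+O\Big(|q'|\mathcal W+|P|\Big(\frac{\sqrt\Lambda}X+\frac1{X^2}\Big)\mathcal W+(|P|+|\dot X|)\rho\Big). \tag{20}$$

To integrate (20), we use the following bound. On any interval $I$ where $q\ge\Lambda^{2N+2}$,

$$\int_I\frac{|q'|}{\sqrt q}\,dX\lesssim1. \tag{21}$$

Indeed, on $I\cap[j,j+1]$ we have $|\log q|\lesssim j$, and so

$$\int \frac{q'^2}q=[q'\log q]-\int q''\log q\lesssim j\,\delta(j).$$

The Cauchy–Schwarz inequality and summation over $j$ give (21).

**Approach.** Consider the initial time interval on which $q(X)\ge\Lambda^{2N+2}$ and $\mathcal W\le\Lambda^{k-1}$. There $|w|\lesssim\Lambda^{4N}\ll q$. Hence $\dot X$ and $P$ are negative and comparable in size to $\sqrt q$. Using $X$ as the variable in (20),

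$$\Big|\frac{d\mathcal W}{dX}\Big|\le C\Big(\frac1X+\frac{|q'|}{\sqrt q}\Big)\mathcal W+C\rho .$$

Choose $K\ge C$. Gronwall's inequality and (21) then give

$$\mathcal W\lesssim X_{in}^C\zeta+\int_X^\infty(Y/X)^C\rho(Y)\,dY\lesssim v^{2k}+\rho\lesssim\Lambda^k .$$

This improves the assumed bound on $\mathcal W$. That bound therefore holds as long as $q\ge\Lambda^{2N+2}$. Together with (16) and (17), this proves (a).

**Turning.** In case (b), $\Lambda\le v$ on $[X_*-1,\infty)$. On each component of $\{X\ge X_*:q\le v^N/2\}$, the derivative $q'$ has a fixed sign. Since $q\to v^2$ at infinity, there is only one component. It starts at $X_*$, and $q'\ge v^N/2$ on it.

Consequently there is $X_a\in(X_*,X_*+2v^{N+2}]$ with $q(X_a)=v^{2N+2}$ and $q\ge v^{2N+2}$ beyond $X_a$. By the previous step, the pair reaches $X_a$ with $|\dot X|\le2v^{N+1}$ and $\mathcal W\lesssim v^k$.

Equation (20) implies $|\dot{\mathcal W}|\lesssim\mathcal W$, so $\mathcal W\lesssim v^k$ for one more unit of time. While $|X-X_*|\le v^N$ we have $q'\ge v^N/2$, and (17) gives $\ddot X\ge v^N/5$. The pair thus moves inward by at most $10v^{N+2}$, turns once, and returns to $X_a$ within time $20v$. At the turning time, $|q|=|w|\lesssim v^{4N}$, so $|X-X_*|\lesssim v^{3N}$.

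**Departure.** As long as $\mathcal W\le v^{k-1}$, we again have $|w|\ll q$, and now $\dot X$ and $P$ are positive. The term $-Pp/m$ in (20) is nonpositive and can be dropped. Hence

$$\frac{d\mathcal W}{dX}\le C\Big(\frac vX+\frac1{X^2}+\frac{|q'|}{\sqrt q}\Big)\mathcal W+C\rho,\qquad\text{so that}\qquad\mathcal W\lesssim v^kX^{Cv}.$$

For $t-t_*\le e^{1/v}$ we have $X\le2e^{1/v}$, so $X^{Cv}\lesssim1$. This closes the bootstrap and proves (12).

Since $\dot X\gtrsim v^{N+1}$, the pair reaches the region $\delta\le v^{N+2}$ within time $v^{-N-2}$. There $q-v^2$, $\Psi-\Phi$ and $Z-\Phi'$ are $O(v^{N+2})$, and (13) follows. ∎

## V. Critical Velocities and the Onset of Collisions

Let $\alpha<4$. The error in (5) is absorbed by that in (9), so we now let $U$ denote the explicit term of (5). Its maxima $X_n$, and the speeds $\bar v_n=\sqrt{2U(X_n)/M}$, are

$$X_n=d+\frac{\omega+(n+\frac12)\pi}c,\qquad\bar v_n=2B\sqrt{\frac aM}\;e^{-aX_n}. \tag{22}$$

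**Theorem 3.** *For each $n\ge0$ with $\bar v_n\le v_*/2$ there is a critical velocity $v_n=\bar v_n(1+O(\bar v_n^{1.9}))$ with the following properties.*

*(a) An incoming pair with $v\le v_n-v_n^{N-3}$ satisfies $X(t)>X_n-\frac12$ for all $t\ge0$.*

*(b) If also $v\ge v_{n+1}+v_{n+1}^{N-3}$, the pair is reflected as in Theorem 2(b), with $X_n-\frac12<X(t_*)<X_{n+1}-\frac23$.*

Thus the distance of closest approach jumps across each $v_n$, and

$$\lim_{n\to\infty}\frac{v_{n+1}}{v_n}=\exp\Big(-\pi\sqrt{\frac{4+\alpha}{4-\alpha}}\Big).$$

*Proof.* Since $\sqrt2\sin\omega=c$, formula (5) gives

$$\frac2MU(X_n+y)=\bar v_n^2\,\Theta(y),\qquad\Theta''+4a\Theta'+8\Theta=0,\quad\Theta(0)=1,\quad\Theta'(y)=-\frac4ce^{-2ay}\sin2cy .$$

Note that $2^{-1/2}\le\omega/c\le1$ and $a\ge c$. Choose $\sigma\le\frac12$, independent of $\alpha$, such that $\Theta''\le-4$ on $[-\sigma,\sigma]$. The maxima of $\Theta$ at $y>0$ are at most $e^{-2\pi}$. Hence $\Theta\le1-2\sigma^2$ whenever $y\ge-\omega/c$ and $|y|\ge\sigma$. Also $\delta\lesssim\bar v_n^{1.96}$ for $X\ge X_n-1$.

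*Definition of $v_n$.* Let $I_n=[X_n-\sigma,X_n+\sigma]$ and $\mu_n=\min_{I_n}q$. Since $q-v^2\in\mathcal O_0$, the number $\mu_n$ increases with $v^2$ at a rate of at least $\frac12$. By (9), $\mu_n=v^2-\bar v_n^2+O(\bar v_n^{3.9})$ for $v\le2\bar v_n$. We define $v_n$ as its unique zero.

The bounds on $\Theta$ and $\mu_n$ also give

$$v\ge v_n+v_n^{N-3}\quad\Longrightarrow\quad q\gtrsim v^{N-2}\ \text{ on }[X_n-\omega/c,\infty). \tag{23}$$

Indeed, $q\ge\frac12(v^2-v_n^2)$ on $I_n$, and $q\gtrsim v^2$ on the rest of this half-line.

*Part (a).* At some $Y\in I_n$ we have $q(Y)\le-\frac12v_n^{N-2}$. The pair starts to the right of $Y$ by (11). If it ever reached $Y$, the left side of (15) would be $\gtrsim v_n^{N-2}$, while the right side is $O(v_n^k)$. This is impossible.

*Part (b).* We verify the turning conditions. Let $X^\circ=\frac5{8\nu}\log\frac1v$, so that $\delta(X^\circ)=v^{5/4}$.

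First, $q$ is negative somewhere in $[\max(X^\circ,X_n-\sigma),\infty)$. This follows from $\mu_n<0$ if $X_n-\sigma\ge X^\circ$. Otherwise put $Y=\max(X_n,X^\circ)\le X^\circ+\sigma$. Since $v\ge v_{n+1}$ and $a\le1.02\nu$,

$$d+\frac{(n+1)\pi}c\ge\frac23X_{n+1}-C\ge\frac2{3a}\log\frac1v-C'\ge X^\circ .$$

So $Y$ lies in $[X_n,\,d+(n+1)\pi/c]$, where (5) gives $U\ge2aB^2e^{-2aX}$. Thus $U(Y)\gtrsim v^{1.3}$, and $q(Y)<0$ by (9).

Together with (23) at index $n+1$, this shows that

$$\max(X^\circ,X_n-\sigma)<X_*<X_{n+1}-\omega/c.$$

Second, suppose that $|q|+|q'|<v^N$ at some $Y\ge X^\circ$. The error in (9) is $O(v^{5/2})$ there. Hence $2U/(Mv^2)$ solves the equation for $\Theta$ with data $(1+o(1),o(1))$ at $Y$, uniformly as $v\to0$.

It follows that $Y=X_j+o(1)$ and $\bar v_j=v(1+o(1))$ for some $j$. Consecutive $\bar v_j$ differ by a factor of at least $e^\pi$, so $j$ is $n$ or $n+1$. On $I_j$ we have $q''\ge3v^2$, whence

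$$|\mu_j|\le|q(Y)|+\frac{q'(Y)^2}{6v^2}\le2v^N.$$

Thus $|v^2-v_j^2|\le4v^N$, which contradicts $|v-v_j|\ge v_j^{N-3}$. Theorem 2(b) now applies. ∎

As $\alpha\uparrow4$, even the innermost barrier $X_0$ moves to infinity, so it falls within the reach of the theory. To define a collision directly in terms of the field, fix any sufficiently large $R_1>R$, independent of $\alpha$ and $v$. We say that the pair *collides* if $u(t,R_1)\le0$ at some $t\ge0$. In other words, the antikink must come within the fixed distance $R_1$ of the origin.

**Theorem 4.** *For $\alpha\ge4$, every incoming pair with $v\le v_*$ collides. For $\alpha<4$ sufficiently close to 4, an incoming pair collides if $v_0+v_0^{N-3}\le v\le v_*$, and it never collides if $v\le v_0-v_0^{N-3}$. In the colliding cases, Theorem 2(a) applies. As $\alpha\uparrow4$, the threshold $v_{1,crit}=v_0+O(v_0^{N-3})$ satisfies*

$$v_{1,crit}\sim C_*\exp\Big(-\pi\sqrt{\frac2{4-\alpha}}\Big),\qquad C_*=\frac{2^{5/4}B_*}{\sqrt{M_*}}\,e^{-1-\sqrt2\,d_*}, \tag{24}$$

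*where $B_*$ and $d_*$ are given by (6) and $M_*$ is the mass at $\alpha=4$.*

*Proof.* For $\alpha\ge4$, estimate (7) gives $-U\gtrsim e^{-2aX}\ge\delta^{1.02}$. By (9), $q\gtrsim v^2+\delta^{1.02}$, so the passage condition holds.

For $\alpha<4$, formula (5) gives $-U\ge2aB^2e^{-2aX}$ on $[R,X_0-\omega/c]$, and the same argument applies on that interval. If $v\ge v_0+v_0^{N-3}$, then (23) covers the remaining half-line, where $\Lambda\le v$.

In both situations $X$ reaches $R$. At that time $u(t,R_1)$ is close to $\phi_s(R+R_1)+\phi_s(R-R_1)-1$, and hence close to $-1$.

If instead $v\le v_0-v_0^{N-3}$, Theorem 3(a) gives $X>X_0-\frac12$ forever. Since $X_0\to\infty$, estimate (16) shows that $u(t,R_1)=1+o(1)$ uniformly in $t$.

Finally, (24) follows from (22) and (6), because $a\omega/c\to1$ and $a/c=\sqrt{8/(4-\alpha)}+o(1)$. ∎

For orientation, the fitted values $B_*=3.363$, $d_*=0.9786$ and $M_*=0.6290$ tabulated in [4] give $C_*\approx0.93$. At $\alpha=1$, the tabulated constants give $\bar v_0\approx0.32$, against the reported $v_{1,crit}\approx0.30805$. We do not claim that Theorem 4 extends that far from the critical point.

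## VI. Conclusions & Open Problems

We have shown that the force laws of [3,4] are the leading terms of an ODE that describes slow symmetric pairs to arbitrary order, uniformly through $\alpha=4\sqrt\beta$. On the oscillatory side, this gives reflection with $v_{out}=v_{in}+O(v_{in}^N)$ outside narrow windows around a sequence of critical velocities. It also shows that the no-collision interval observed in [4] closes with an essential singularity.

Several questions remain. A pair below a critical velocity is kept outside the corresponding barrier for all time, but we control its outgoing speed only for a time $e^{1/v}$. We have not described the motion inside the windows $|v-v_n|<v_n^{N-3}$, nor asymmetric encounters. The second critical velocity and the multi-bounce windows of [4] depend on overlapping kink cores and lie beyond this method.
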